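\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcF}{\mathcal{F}}

\title[Rational inner functions on the tridisk]{A short proof of Knese's theorems on rational inner functions on the tridisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese showed that a rational inner function of degree $(n,1,1)$ whose
denominator has no zeros on the closed tridisk belongs to the
Schur-Agler class, and that in degree $(n,m,1)$ a monomial multiple of
the function does. We deduce both facts by applying And\^o's inequality
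to one elementary matrix function. The same formula gives a sums of
squares decomposition with $2n$, $2$ and $2$ squares in degree $(n,1,1)$.
\end{abstract}

\maketitle

\section{Prologue}

A holomorphic function $f$ on the polydisk $\D^d$ belongs to the
\emph{Schur-Agler class} if
\[
\|f(T_1,\dots,T_d)\|\le 1
\]
whenever $T_1,\dots,T_d$ are commuting strict contractions on a Hilbert
space. In two variables every holomorphic function bounded by one has
this property \cite{An63}. In three variables some do not
\cite{Va74}, \cite{CD75}, so it is notable that rational inner
functions of low degree have it automatically \cite{Ku89b},
\cite{Kn11b}. This note concerns the following question:
\begin{quote}
How directly can these three variable results be read off from
And\^o's two variable inequality?
\end{quote}
It turns out that a sum of squares and two matrix multiplications are
enough. For background on the Schur-Agler class see \cite{AM02}, and
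for rational inner functions see the survey \cite{Kn24}.

\section{Rational inner functions and the Schur-Agler class}

We write $\D$ for the open unit disk and $\T$ for the unit circle. The
\emph{reflection} at degree $\mathbf d$ of a polynomial $q$ of
multidegree at most $\mathbf d$ is the polynomial
\[
\tilde q(z)=z^{\mathbf d}\,q(1/\bar z_1,\dots,1/\bar z_d)^*.
\]
Matrix coefficients are allowed, and $*$ is the conjugate transpose.
On the torus, $\tilde q=z^{\mathbf d}q^*$. In particular, if $p$ is a
scalar polynomial without zeros on $\cD^d$, then $\tilde p/p$ is a
rational inner function. For a vector-valued function $H$, the symbol
$\|H\|$ means the pointwise euclidean norm.

Kummert \cite{Ku89b} proved that $\tilde p/p$ is in the Schur-Agler
class when $p$ has degree $(1,1,1)$ and no zeros on $\cD^3$. Knese
\cite{Kn11b} extended this in two directions. We shall prove his
theorems in the following form.

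\begin{theorem}\label{thm1}
Let $p\in\C[z_1,z_2,z_3]$ have degree at most $(n,1,1)$ and no zeros on
$\cD^3$, and let $\tilde p$ be its reflection at that degree.
\begin{enumerate}
\item[(a)] The function $\tilde p/p$ is in the Schur-Agler class.
\item[(b)] There are columns of polynomials $H_1,H_2,H_3$, with $2n$,
$2$ and $2$ entries respectively, such that
\begin{equation}\label{sos}
|p|^2-|\tilde p|^2=\sum_{j=1}^3(1-|z_j|^2)\|H_j\|^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $p\in\C[z_1,z_2,z_3]$ have degree at most $(n,m,1)$ and no zeros on
$\cD^3$, and let $\tilde p$ be its reflection at that degree. Then
$z_2^s\tilde p/p$ is in the Schur-Agler class for all sufficiently
large integers $s$.
\end{theorem}

In \cite{Kn11b} the monomial is $z_1^rz_2^s$, and the numbers of
squares are given as $4(n-1)$, $2(n+1)$ and $2$. Part (b) implies
these bounds for every $n\ge2$. For $n=1$ the figure $4(n-1)=0$ is a
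slip: the dimension count used there gives $4n$, and for
$p=3-z_1-z_2-z_3$ each term of \eqref{sos} needs at least two squares
\cite{Kn11a}. The improved numbers $2n,2,2$ are due to Bickel and
Knese \cite{BK13}.

Let us describe the earlier proof and what we take from it. Following
Kummert, Knese writes $p=a+z_3b$, expresses $|a|^2-|b|^2$ on $\T^2$ as
$\|E\|^2$ for a column of polynomials $E$, and looks for a matrix
function of $z_1,z_2$ that sends $(p,z_3E)$ to $(\tilde p,E)$. We keep
this plan, which has older roots in circuit synthesis \cite{Ko68}. In
\cite{Kn11b} the matrix function is made unitary on $\T^2$ by giving
it the lower right corner
\[
\frac{E\tilde E-a(\tilde a+b)I}{a(a+\tilde b)} .
\]
It is then realized as a transfer function, the realization is turned
into a decomposition, and membership in the Schur-Agler class is
deduced from the decomposition.

Our observation is that the corner can be replaced by the scalar
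$-b/a$. The resulting matrix is only a contraction, but And\^o's
inequality asks for no more. Theorems \ref{thm1}(a) and \ref{thm2}
then follow without any unitary completion, realization or
decomposition; see Section \ref{sec:proof}. Part (b) is proved in
Section \ref{sec:count} from the same formula. The two variable
decomposition needed for it is proved there too, and the degree
bounds of \cite{Kn11a} are not used.

\section{Preliminary results}

We quote two classical theorems. The first is the matrix
Fej\'er-Riesz theorem.

\begin{theorem}[\cite{Ro68}]\label{FR}
Let $Q$ be a square matrix trigonometric polynomial in one variable, of
degree at most $n$, which is positive semi-definite on $\T$. Then
$Q=A^*A$ on $\T$ for a matrix polynomial $A$ of the same size and of
degree at most $n$.
\end{theorem}

The second is And\^o's inequality for matrices of functions. It is the
standard consequence of the fact that two commuting contractions have
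a commuting unitary dilation.

\begin{theorem}[\cite{An63}]\label{ando}
Let $V=[V_{ij}]$ be a matrix function holomorphic near $\cD^2$, with
$\|V\|\le1$ on $\T^2$. If $T_1,T_2$ are commuting contractions, then
the operator matrix $V(T_1,T_2)=[V_{ij}(T_1,T_2)]$ is a contraction.
\end{theorem}

The next lemma supplies the sum of squares. The case $m=1$ is in
\cite{Kn11b}, and the reweighting of coefficients used for general $m$
goes back to \cite{Dr04} and \cite{GL06}. One matrix serves for both.

\begin{lemma}\label{lem}
Let $t$ be a trigonometric polynomial of degree at most $(n,m)$ with
$t>0$ on $\T^2$. For every sufficiently large $M\ge m$, and for $M=1$
if $m=1$, there is a column $E$ of $M+1$ polynomials of degree at most
$(n,M)$ such that $t=\|E\|^2$ on $\T^2$.
\end{lemma}

\begin{proof}
Write $t=\sum_l t_l(z_1)z_2^l$, where $t_l=0$ for $|l|>m$, and put
\[
Q(z_1)=\left[\frac{t_{j-i}(z_1)}{M+1-|j-i|}\right]_{i,j=0}^M,
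\qquad \Lambda(z_2)=(1,z_2,\dots,z_2^M)^t .
\]
Then $t=\Lambda^*Q\Lambda$ on $\T^2$. If $Q\ge0$ on $\T$, we factor
$Q=A^*A$ by Theorem \ref{FR} and take $E=A\Lambda$.

If $M=m=1$, then $Q\geq0$ amounts to $t_0\ge2|t_1|$, which holds
because $t_0-2|t_1|$ is the minimum of $t$ over $z_2\in\T$. In general,
$(M+1)Q(z_1)$ is a Toeplitz matrix whose symbol, as a function of
$z_2$, is
\[
\sum_{|l|\le m}\frac{M+1}{M+1-|l|}\,t_l(z_1)z_2^l .
\]
This tends to $t$ uniformly on $\T^2$ as $M\to\infty$. So for large
$M$ the symbol is positive, and $Q\ge0$.
\end{proof}

\section{Proof of Theorems \ref{thm1}(a) and \ref{thm2}}\label{sec:proof}

Write $p=a+z_3b$ with $a,b\in\C[z_1,z_2]$. Setting $z_3=0$ shows that
$a$ has no zeros on $\cD^2$. Also $t:=|a|^2-|b|^2$ is positive on
$\T^2$, since otherwise $z_3=-a/b$ would give a zero of $p$ in $\cD^3$.
Take $M$ and $E$ from Lemma \ref{lem}, with $M=1$ for Theorem
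\ref{thm1} and $M=m+s$ for Theorem \ref{thm2}.

From now on, polynomials in $z_1,z_2$ are reflected at degree $(n,M)$,
and $p$ is reflected at degree $(n,M,1)$. This absorbs the factor
$z_2^s$ into $\tilde p$, and we have
\[
\tilde p=\tilde b+z_3\tilde a .
\]
For both theorems we must show that $\tilde p/p$ is in the Schur-Agler
class. We state the computation for a matrix $F$ in place of the
column $E$, because Section \ref{sec:count} needs a square one.

\begin{claim}
Let $F$ be an $N\times k$ matrix polynomial of degree at most $(n,M)$
with $F^*F=tI_k$ on $\T^2$. The function
\[
V=\frac1a\begin{bmatrix}\tilde bI_k&\tilde F\\ F&-bI_N\end{bmatrix}
\]
is holomorphic near $\cD^2$ and satisfies
\begin{equation}\label{key}
V\begin{bmatrix}pI_k\\ z_3F\end{bmatrix}
=\begin{bmatrix}\tilde pI_k\\ F\end{bmatrix}.
\end{equation}
On $\T^2$ it is a contraction, and it is unitary there if $N=k$.
\end{claim}

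\begin{proof}[Proof of Claim]
The only denominator is $a$, which has no zeros on $\cD^2$. Multiplying
$F^*F=tI_k$ by $z_1^nz_2^M$ gives
\begin{equation}\label{FF}
\tilde FF=(a\tilde a-b\tilde b)I_k
\end{equation}
on $\T^2$, and hence everywhere. The two block rows of \eqref{key} are
therefore the identities
\[
\tilde b(a+z_3b)+z_3(a\tilde a-b\tilde b)=a\tilde p,
\qquad (a+z_3b)F-z_3bF=aF .
\]
On $\T^2$ the top block row of $aV$ is
$z_1^nz_2^M\begin{bmatrix}\bar bI_k&F^*\end{bmatrix}$, so
\[
|a|^2V^*V=\begin{bmatrix}|b|^2I_k+F^*F&0\\0&|b|^2I_N+FF^*\end{bmatrix}.
\]
Now $F^*F=tI_k$ implies $FF^*\le tI_N$, with equality if $N=k$. Since
$|b|^2+t=|a|^2$, the claim follows.
\end{proof}

Take $F=E$, and let $T=(T_1,T_2,T_3)$ be commuting strict contractions.
By Theorem \ref{ando}, $V(T_1,T_2)$ is a contraction. Evaluating
\eqref{key} at $T$ and applying it to a vector $h$, we get
\[
\|\tilde p(T)h\|^2+\sum_i\|E_i(T)h\|^2
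\le\|p(T)h\|^2+\sum_i\|T_3E_i(T)h\|^2,
\]
where $E_i$ are the entries of $E$. Since $\|T_3\|\le1$, it follows
that $\|\tilde p(T)h\|\le\|p(T)h\|$. Replacing $h$ by $(1/p)(T)h$ gives
$\|(\tilde p/p)(T)\|\le1$. This proves Theorems \ref{thm1}(a) and
\ref{thm2}. \qed

\section{How to count the squares}\label{sec:count}

For Theorem \ref{thm1}(b) we need a two variable statement that keeps
track of dimensions. It is a case of Kummert's theorem \cite{Ku89a};
see also \cite{BK13} and \cite{Kn21}. A short proof is given at the end
of the section.

\begin{theorem}\label{bidisk}
Let $W$ be a square matrix function, holomorphic near $\cD^2$ and
unitary on $\T^2$. Let $\nu_j$ be the winding number of
$\det W|_{\T^2}$ in the variable $z_j$. Then there are holomorphic
matrix functions $G_1,G_2$ on $\D^2$, with $\nu_1$ and $\nu_2$ rows,
such that
\[
I-W^*W=(1-|z_1|^2)G_1^*G_1+(1-|z_2|^2)G_2^*G_2 .
\]
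\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Here $M=1$ and $E=(E_1,E_2)^t$. Complete $E$ to a square matrix in the
usual quaternionic way:
\[
F=\begin{bmatrix}E_1&-\tilde E_2\\ E_2&\tilde E_1\end{bmatrix}.
\]
On $\T^2$ the columns of $F$ are orthogonal and have squared length
$t$. By the Claim, the corresponding $4\times4$ function $V$ is unitary
on $\T^2$. Its diagonal blocks are scalar, so \eqref{FF} gives
\[
\det V=a^{-4}\det(-b\tilde bI_2-\tilde FF)=(\tilde a/a)^2 .
\]
On $\T^2$ we have $\tilde a/a=z_1^nz_2\,\bar a/a$, and $a$ has winding
number zero in each variable. Hence Theorem \ref{bidisk} applies to $V$
with $\nu_1=2n$ and $\nu_2=2$.

Let $Y=(p,0,z_3E_1,z_3E_2)^t$. The first column of \eqref{key} says
that $VY=(\tilde p,0,E_1,E_2)^t$. So on $\D^3$,
\[
|p|^2-|\tilde p|^2-(1-|z_3|^2)\|E\|^2=Y^*(I-V^*V)Y
=\sum_{j=1}^2(1-|z_j|^2)\|G_jY\|^2 .
\]
This is \eqref{sos} with $H_1=G_1Y$, $H_2=G_2Y$ and $H_3=E$, which have
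$2n$, $2$ and $2$ entries.

To see that the $H_j$ are polynomials, average \eqref{sos} over
$r\T^3$, as in \cite{CW99} and \cite{Kn11a}. The left side gives a
polynomial in $r^2$ that vanishes at $r=1$. The right side gives
\[
(1-r^2)\sum_{j,\al}\|\widehat H_j(\al)\|^2r^{2|\al|},
\]
where $\widehat H_j(\al)$ are the Taylor coefficients. The last sum is
thus a polynomial in $r^2$, and only finitely many $\widehat H_j(\al)$
are nonzero.
\end{proof}

The proof of Theorem \ref{bidisk} uses the splitting of the Hardy space
found by Ball, Sadosky and Vinnikov \cite{BSV05}; see also \cite{Bi12}.
We obtain the dimensions by taking a trace.

\begin{proof}[Proof of Theorem \ref{bidisk}]
Let $W$ be $k\times k$. It suffices to find sets $\mcF_j$ of at most
$\nu_j$ holomorphic $\C^k$-valued functions on $\D^2$ with
\begin{equation}\label{kernel}
I-WW^*=\sum_{j=1}^2(1-|z_j|^2)\sum_{f\in\mcF_j}ff^* .
\end{equation}
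Indeed, we may apply this to $W^t$, transpose, and let $G_j$ have rows
$f^t$, $f\in\mcF_j$, padded with zeros.

Let $H^2\subset L^2(\T^2,\C^k)$ be the Hardy space and $P$ the
orthogonal projection onto it. Let $L\supset H^2$ consist of the $L^2$
functions whose Fourier series contain no negative power of $z_2$. Put
\[
\mcM_1=H^2\cap(WL)^\perp,\qquad
\mcM_2=\overline{PW(L\ominus H^2)} .
\]
Multiplication by $W$ is isometric, so $\mcM_2\perp WH^2$. An element
of $H^2$ is orthogonal to both $WH^2$ and $\mcM_2$ exactly when it is
orthogonal to $WL$. Hence
\begin{equation}\label{split}
H^2=WH^2\oplus\mcM_1\oplus\mcM_2 .
\end{equation}
The space $\mcM_1$ is invariant under $z_1$, because $\bar z_1L=L$. The
space $\mcM_2$ is invariant under $z_2$, because $W(L\ominus H^2)$ is a
$z_2$-invariant subspace of $L$, and $P$ commutes with $z_2$ on $L$.

Let $\mcF_1$ be an orthonormal basis of $\mcM_2\ominus z_2\mcM_2$, and
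$\mcF_2$ an orthonormal basis of $\mcM_1\ominus z_1\mcM_1$. By the Wold
decomposition, the functions $z_2^if$ with $i\ge0$, $f\in\mcF_1$ form
an orthonormal basis of $\mcM_2$, and similarly for $\mcM_1$. The
reproducing kernels of the spaces in \eqref{split}, on the diagonal,
therefore satisfy
\[
\frac{I-WW^*}{(1-|z_1|^2)(1-|z_2|^2)}
=\frac{\sum_{f\in\mcF_1}ff^*}{1-|z_2|^2}
+\frac{\sum_{f\in\mcF_2}ff^*}{1-|z_1|^2},
\]
which is \eqref{kernel}.

It remains to count. Take the trace in \eqref{kernel}, and apply
$1-x\le-\log x$ to the eigenvalues of $WW^*$, to get
\[
(1-|z_1|^2)\sum_{f\in\mcF_1}\|f\|^2\le-\log|\det W|^2 .
\]
For $z_2\in\T$, the function $\det W(\cdot,z_2)$ is a Blaschke product
with $\nu_1$ zeros. If $r<1$ is close to $1$, these zeros lie in
$|z_1|<r$ for every such $z_2$, and Jensen's formula shows that
$\log|\det W|^2$ has mean $\nu_1\log r^2$ over $r\T\times\T$. Averaging
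the inequality over $r\T\times\rho\T$ and letting $\rho\to1$ thus gives
\[
\sum_{f\in\mcF_1}\sum_\al\|\widehat f(\al)\|^2r^{2\al_1}
\le\nu_1\,\frac{-\log r^2}{1-r^2}.
\]
As $r\to1$, the left side increases to the number of elements of
$\mcF_1$, since each has norm one in $H^2$. The right side tends to
$\nu_1$. The same argument with the variables exchanged bounds the
size of $\mcF_2$ by $\nu_2$.
\end{proof}

\begin{thebibliography}{BSV05}

\bibitem[AM02]{AM02}
Agler, J. and McCarthy, J.~E. (2002).
\emph{Pick interpolation and Hilbert function spaces}.
Graduate Studies in Mathematics 44, Amer. Math. Soc.

\bibitem[An63]{An63}
And\^o, T. (1963).
On a pair of commutative contractions.
\emph{Acta Sci. Math. (Szeged)}, 24:88--90.

\bibitem[BSV05]{BSV05}
Ball, J.~A., Sadosky, C., and Vinnikov, V. (2005).
Scattering systems with several evolutions and multidimensional
input/state/output systems.
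\emph{Integral Equations Operator Theory}, 52:323--393.

\bibitem[Bi12]{Bi12}
Bickel, K. (2012).
Fundamental Agler decompositions.
\emph{Integral Equations Operator Theory}, 74:233--257.

\bibitem[BK13]{BK13}
Bickel, K. and Knese, G. (2013).
Inner functions on the bidisk and associated Hilbert spaces.
\emph{J. Funct. Anal.}, 265:2753--2790.

\bibitem[CW99]{CW99}
Cole, B.~J. and Wermer, J. (1999).
And\^o's theorem and sums of squares.
\emph{Indiana Univ. Math. J.}, 48:767--791.

\bibitem[CD75]{CD75}
Crabb, M.~J. and Davie, A.~M. (1975).
von Neumann's inequality for Hilbert space operators.
\emph{Bull. London Math. Soc.}, 7:49--50.

\bibitem[Dr04]{Dr04}
Dritschel, M.~A. (2004).
On factorization of trigonometric polynomials.
\emph{Integral Equations Operator Theory}, 49:11--42.

\bibitem[GL06]{GL06}
Geronimo, J.~S. and Lai, M.-J. (2006).
Factorization of multivariate positive Laurent polynomials.
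\emph{J. Approx. Theory}, 139:327--345.

\bibitem[Kn11a]{Kn11a}
Knese, G. (2011).
Rational inner functions in the Schur-Agler class of the polydisk.
\emph{Publ. Mat.}, 55:343--357.

\bibitem[Kn11b]{Kn11b}
Knese, G. (2011).
Schur-Agler class rational inner functions on the tridisk.
\emph{Proc. Amer. Math. Soc.}, 139:4063--4072.
Statements are quoted from arXiv:1010.0715.

\bibitem[Kn21]{Kn21}
Knese, G. (2021).
Kummert's approach to realization on the bidisk.
\emph{Indiana Univ. Math. J.}, 70. arXiv:1907.13191.

\bibitem[Kn24]{Kn24}
Knese, G. (2024).
Rational inner functions on the polydisk -- a survey.
arXiv:2409.14604.

\bibitem[Ko68]{Ko68}
Koga, T. (1968).
Synthesis of finite passive $n$-ports with prescribed positive real
matrices of several variables.
\emph{IEEE Trans. Circuit Theory}, 15:2--23.

\bibitem[Ku89a]{Ku89a}
Kummert, A. (1989).
Synthesis of two-dimensional lossless $m$-ports with prescribed
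scattering matrix.
\emph{Circuits Systems Signal Process.}, 8:97--119.

\bibitem[Ku89b]{Ku89b}
Kummert, A. (1989).
Synthesis of 3-D lossless first-order one ports with lumped elements.
\emph{IEEE Trans. Circuits and Systems}, 36:1445--1449.

\bibitem[Ro68]{Ro68}
Rosenblum, M. (1968).
Vectorial Toeplitz operators and the Fej\'er-Riesz theorem.
\emph{J. Math. Anal. Appl.}, 23:139--147.

\bibitem[Va74]{Va74}
Varopoulos, N.~Th. (1974).
On an inequality of von Neumann and an application of the metric theory
of tensor products to operators theory.
\emph{J. Funct. Anal.}, 16:83--100.

\end{thebibliography}

\end{document}
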